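# Sharp clique extremality in the Widom–Rowlinson model with many types or unequal activities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Perkins and Tetali proved that $K_{d+1}$ maximises, among $d$-regular graphs, the occupancy fraction of the Widom–Rowlinson model with two particle types of equal activity $\lambda$. We extend this to $q$ types. The clique maximises the occupancy fraction for all $d$ if and only if $\lambda\ge 1-2/q$. It maximises the normalised partition function for all $d$ if and only if $\lambda\ge q-2$. The case $q=3$, $\lambda=1$ proves a conjecture of Cohen, Csikvári, Perkins and Tetali on the looped star with three leaves. For two types with unequal activities, we prove a strengthening of the weighted occupancy conjecture of Cohen, Perkins and Tetali.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple $d$-regular graph on $n$ vertices, and $K=K_{d+1}$. We call $G$ a *clique union* if every component of $G$ is a copy of $K$.

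In the $q$-type Widom–Rowlinson model, each vertex is empty or carries a particle of one of $q$ types, and adjacent particles must have the same type. A configuration with $k$ particles has weight $\lambda^k$, where $\lambda>0$. Let $c(S)$ be the number of components of $G[S]$. The partition function and the occupancy fraction are
$$
Z_G(q,\lambda)=\sum_{S\subseteq V}\lambda^{|S|}q^{c(S)},
\qquad
\alpha_G(q,\lambda)=\frac{\lambda}{n}\,\frac{\partial}{\partial\lambda}\log Z_G(q,\lambda).
$$
These formulas make sense for real $q$. For integer $q$, the value $Z_G(q,1)$ counts homomorphisms from $G$ to $S_{q+1}^{\circ}$, the star with $q$ leaves and a loop at every vertex.

We also consider two types with activities $\lambda_1,\lambda_2$. There, $\alpha_G^i$ denotes the expected fraction of vertices carrying type $i$.

### Previous results

Cohen, Perkins and Tetali [1] proved that $\alpha_G(2,\lambda)\le\alpha_K(2,\lambda)$ for all $\lambda>0$, with equality only for clique unions. It follows that $K$ maximises $Z_G(2,\lambda)^{1/n}$, which Galvin [4] had conjectured for $\lambda=1$.

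For unequal activities, Section 3 of [1] makes two conjectures. The first is that $K$ maximises the normalised partition function. The second, which implies the first, is that $K$ maximises the *weighted occupancy fraction*
$$
\overline\alpha_G=\frac{\lambda_2\alpha_G^1+\lambda_1\alpha_G^2}{\lambda_1+\lambda_2}.
$$
Cohen, Csikvári, Perkins and Tetali [2] proved the first. They and Sernau [5] also found further target graphs for which $K$ maximises the normalised homomorphism count. Sah, Sawhney, Stoner and Zhao [6] proved this for every positive semidefinite target. Looped stars with at least two leaves are not positive semidefinite.

For three types, the first assertion of [2, Conjecture 5.2] is that $K$ maximises $\hom(G,S_4^\circ)^{1/n}$ when $d\ge4$. Galvin's general bounds [4] give this up to a factor $1+o(1)$ as $d\to\infty$. To my knowledge, this assertion and the weighted occupancy conjecture have remained open, and no tight occupancy bound was known for $q\ge3$.

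### New results

**Theorem 1.** *Let $q\ge2$ be real and let $\lambda>0$. If $\lambda\ge1-2/q$, then every $d$-regular graph $G$ satisfies*
$$
\alpha_G(q,\lambda)\le\alpha_K(q,\lambda)=\frac{q\lambda(1+\lambda)^d}{q(1+\lambda)^{d+1}-q+1},
$$
*with equality if and only if $G$ is a clique union. If $\lambda<1-2/q$, the inequality fails for $G=K_{d,d}$ and all large $d$.*

The main theorem of [1] is the case $q=2$.

**Theorem 2.** *Let $q\ge2$ be real and let $\lambda>0$. If $\lambda\ge q-2$, then every $d$-regular graph $G$ satisfies*
$$
Z_G(q,\lambda)\le Z_K(q,\lambda)^{n/(d+1)},
$$
*with equality if and only if $G$ is a clique union. If $\lambda<q-2$, the inequality fails for $G=K_{d,d}$ and all large $d$.*

Taking $q=3$ and $\lambda=1$ gives
$$
\hom(G,S_4^\circ)\le(3\cdot2^{d+1}-2)^{n/(d+1)}.
$$
This proves the assertion from [2] stated above, for every $d$.

**Theorem 3.** *Let $\lambda_1\ge\lambda_2>0$, and let*
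$$
\frac{1+\lambda_1}{1+\lambda_1+\lambda_2}\le\omega\le\frac{1+\lambda_1}{1+\lambda_2}.
$$
*Put $L_G=\omega\,\alpha_G^1/\lambda_1+\alpha_G^2/\lambda_2$. Then every $d$-regular graph $G$ satisfies $L_G\le L_K$, with equality if and only if $G$ is a clique union. If $\lambda_1>\lambda_2$ and $\omega>(1+\lambda_1)/(1+\lambda_2)$, the inequality fails for $G=K_{d,d}$ and all large $d$.*

The interval always contains $\omega=1$, and for this value $\overline\alpha_G=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}L_G$. So Theorem 3 proves the weighted occupancy conjecture of [1].

### Method

We use the occupancy method of Davies, Jenssen, Perkins and Roberts [3]. As in [1], we condition on the particles of all but one type. The cluster representation of the model is classical [7, 8], as is the device of marking each cluster with probability $1/q$ (see [9]).

There are three further ingredients:

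- Theorem 1 uses an inequality of local LYM type for neighbourhoods that meet several clusters (Lemma 5).
- Theorem 2 uses an interpolation along the line $q=\lambda+2$. This is why we need real $q$. Integrating Theorem 1 from $\lambda=0$ is not possible when $q>2$.
- Theorem 3 uses stochastic domination between the two types.

### Conventions

Equality for clique unions is immediate in all three theorems. In Sections 2–5 we therefore **assume that $G$ is not a clique union** and prove strict inequalities. Then $d\ge2$, and $G$ contains an induced path on three vertices. Section 6 proves the statements about $K_{d,d}$.

We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, and $N[B]=\bigcup_{v\in B}N[v]$. The notation $\mathbb E[X;\mathcal A]$ means $\mathbb E[X\mathbf 1_{\mathcal A}]$. We use the weighted AM–GM inequality in the form
$$
y^jx^{d-j}-x^d\le\frac jd\,(y^d-x^d)\qquad(x,y>0,\ 0\le j\le d).\tag{1}
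$$

## 2. Local identities

Let $\lambda>0$ and $s=1+\lambda$. Let $(A,B)$ be a random pair of subsets of $V$ with the following property.

> **(P)** Given $B$, the set $A$ is the random subset of $F:=V\setminus N[B]$ that contains each vertex of $F$ independently with probability $\lambda/s$. Moreover, $\mathbb P(B=\{x\})>0$ for every $x\in V$.

Let $v$ be a uniformly random vertex, independent of $(A,B)$. Put $Y=|N(v)\cap F|$, and let $\mathcal E$ be the event that $N[v]$ misses $A\cup B$. For $0\le a\le d$ define
$$
w_a=\mathbb P(\mathcal E,\ Y=a),\qquad b_a=\frac{s^{a+1}-1}{a+1}=\int_1^s x^a\,dx.
$$
With sums over $0\le a\le d$, put
$$
e=\sum w_a=\mathbb P(\mathcal E),\qquad U=\sum w_as^a,\qquad
\varepsilon=e-s^{-d}U,\qquad \eta=\sum w_a\Big(1-\frac ad\Big)s^a .
$$

**Lemma 4.** *Under* (P), *the following hold.*

(a) $\mathbb P(v\in F)=sU$ *and* $\mathbb P(v\in A)=\lambda U$.

(b) $\mathbb E\big[|A\cap N(v)|;\,v\notin F\big]=d\lambda\eta$.

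(c) $\mathbb P(N[v]\text{ meets both }A\text{ and }B)\ge s(1-s^{-d})\eta$.

(d) $\varepsilon\le(1-s^{-d})\eta$, *and* $\eta>0$.

(e) $\frac1n\mathbb E\,c(A)\le\sum w_ab_a$.

*Proof.* The event $\mathcal E$ occurs exactly when $v\in F$ and none of the $Y+1$ vertices of $N[v]\cap F$ lies in $A$. Each of these vertices is omitted from $A$ with probability $1/s$, so
$$
\mathbb P(v\in F,\ Y=a)=s^{a+1}w_a.\tag{2}
$$
Summing over $a$ gives (a).

Count the edges between $F$ and $V\setminus F$ from both sides. Regularity and (2) give
$$
\mathbb E[Y;\,v\notin F]=\mathbb E[d-Y;\,v\in F]=ds\eta.\tag{3}
$$
Multiplying by $\lambda/s$ gives (b).

The probability in (c) equals $\mathbb E[1-s^{-Y};\,v\notin F]$. By (1) with $x=1$ and $y=1/s$, we have $1-s^{-Y}\ge\frac Yd(1-s^{-d})$. Now (3) gives (c).

For (d), inequality (1) with $x=1$ and $y=s$ gives
$$
\varepsilon=\sum w_as^{a-d}(s^{d-a}-1)\le\sum w_as^{a-d}\Big(1-\frac ad\Big)(s^d-1)=(1-s^{-d})\eta.
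$$
Let $x_0x_1x_2$ be an induced path. With positive probability $v=x_0$, $A=\varnothing$ and $B=\{x_2\}$. Then $\mathcal E$ occurs and $Y<d$. Hence $\eta>0$.

For (e), note that the component of $G[A]$ containing $u$ contains $A\cap N[u]$. This gives the Caro–Wei type bound
$$
c(A)\le\sum_{u\in A}\frac1{|A\cap N[u]|}.
$$
Condition on $B$ and $v$, with $v\in F$ and $Y=a$. The $a+1$ vertices of $N[v]\cap F$ are exchangeable, so the expected contribution of $v$ to this sum is $(1-s^{-a-1})/(a+1)$. Multiplying by (2) and summing over $a$ gives (e). ∎

## 3. The occupancy fraction for $q$ types

Fix a real $q\ge2$, and put
$$
s=1+\lambda,\qquad R=1+q\lambda.
$$
Choose $S\subseteq V$ with probability proportional to $\lambda^{|S|}q^{c(S)}$. Independently put each component of $G[S]$ into $A$ with probability $1/q$, and otherwise into $B$. The law of $(A,B)$ is proportional to
$$
\lambda^{|A|+|B|}(q-1)^{c(B)}\,\mathbf 1\{A\cap N[B]=\varnothing\},
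$$
so (P) holds. By Lemma 4(a),
$$
\alpha_G(q,\lambda)=q\lambda U.\tag{4}
$$

Let $\kappa$ be the number of components of $G[S]$ that meet $N[v]$. Define
$$
\xi=\max\{0,\,1-q^{1-\kappa}\},\qquad m=\mathbb E\,\xi,\qquad X=|S\cap N(v)|.
$$
For integer $q$, the number $m$ is the probability that $N[v]$ contains at least two types.

We have $\mathbb P(v\in F\mid S,v)=q^{-\kappa}$ and $1-q^{1-\kappa}=\xi-(q-1)\mathbf 1_{\mathcal E}$. Taking expectations and using Lemma 4(a) gives
$$
1=m+qsU-(q-1)e.\tag{5}
$$
Given $S$ and $v$, and a vertex $u\in S\cap N(v)$, the event $\{u\in A,\ v\notin F\}$ has probability $q^{-1}(1-q^{1-\kappa})=\xi/q$. So Lemma 4(b) gives
$$
\mathbb E[X\xi]=dq\lambda\eta.\tag{6}
$$

The next lemma says that the $\xi$-weighted mean of $X$ is at most the value it would have if the neighbours of $v$ had no other neighbours.

**Lemma 5.**
$$
\mathbb E[X\xi]\le\frac{dq\lambda\,(R^{d-1}-s^{d-1})}{R^d-qs^d+q-1}\;m.
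$$

*Proof.* We prove the inequality conditionally on $v$ and on $T=S\setminus N[v]$. If $v\in S$ or $X\le1$, then $\xi=0$. So only the sets $S=T\cup W$ with $W\subseteq N(v)$ and $|W|\ge2$ contribute.

Let $\kappa(W)$ be the number of components of $G[T\cup W]$ that meet $W$, and let $h(W)$ be the number that do not. Up to a factor independent of $W$, the probability of $T\cup W$ multiplied by $\xi$ is $\lambda^{|W|}f(W)$, where
$$
f(W)=q^{h(W)}\big(q^{\kappa(W)}-q\big)\ge0.
$$

We claim that, whenever $|W|=k\ge3$,
$$
\frac1k\sum_{u\in W}f(W\setminus\{u\})\ge\frac{q^{k-1}-q}{q^k-q}\,f(W).\tag{7}
$$
Put $r=\kappa(W)$. We may assume $r\ge2$, since otherwise $f(W)=0$. Call $u\in W$ *lonely* if it is the only vertex of $W$ in its component of $G[T\cup W]$. Let $i$ be the number of lonely vertices.

Deleting a vertex from $W$ never decreases $h$. It decreases $\kappa$ by one if the vertex is lonely, and does not decrease $\kappa$ otherwise. Hence the left side of (7) is at least
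$$
f(W)\Big(1-\frac ik\cdot\frac{q^r-q^{r-1}}{q^r-q}\Big)
=f(W)\Big(1-\frac ik\cdot\frac{1-1/q}{1-q^{1-r}}\Big).
$$
The right side of (7) equals $f(W)\big(1-\frac{1-1/q}{1-q^{1-k}}\big)$. So it suffices to show that
$$
\frac{i}{1-q^{1-r}}\le\frac{k}{1-q^{1-k}}.
$$
If $r=k$, then $i=k$ and equality holds. If $r<k$, some component contains two vertices of $W$, so $i\le r-1$. The function $x/(1-q^{-x})$ is increasing for $x>0$, because $1-q^{-x}$ is concave and vanishes at $0$. Therefore
$$
\frac{i}{1-q^{1-r}}\le\frac{r-1}{1-q^{1-r}}\le\frac{k-1}{1-q^{1-k}}.
$$
This proves (7).

For $2\le k\le d$, let $g_k$ be the average of $f(W)/(q^k-q)$ over the $k$-subsets $W$ of $N(v)$. Averaging (7) shows that $g_k$ is nonincreasing in $k$. Put $p_k=\binom dk\lambda^k(q^k-q)$. Chebyshev's sum inequality gives
$$
\sum_W|W|\lambda^{|W|}f(W)=\sum_k kp_kg_k
\le\frac{\sum_k kp_k}{\sum_k p_k}\sum_k p_kg_k
=\frac{\sum_k kp_k}{\sum_k p_k}\sum_W\lambda^{|W|}f(W).
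$$
By the binomial theorem,
$$
\sum_{k=2}^d p_k=R^d-qs^d+q-1,\qquad \sum_{k=2}^d kp_k=dq\lambda(R^{d-1}-s^{d-1}).
$$
The lemma follows. ∎

**Lemma 6.**

(a) *For all $\lambda>0$, we have $m\ge s(1-s^{-d})\eta$.*

(b) *If $\lambda\le q-2$, then $m\ge(R-s^{2-d})\eta$.*

*Proof.* (a) Condition on $S$ and $v$. If $\kappa=0$, then $N[v]$ meets neither $A$ nor $B$. If $\kappa\ge1$, it meets both with probability
$$
1-q^{-\kappa}-(q-1)^\kappa q^{-\kappa}\le1-q^{-\kappa}-(q-1)q^{-\kappa}=\xi,
$$
where we used $q\ge2$. Now apply Lemma 4(c).

(b) By (6) and Lemma 5, we have $m\ge M\eta$, where
$$
M=\frac{R^d-qs^d+q-1}{R^{d-1}-s^{d-1}}
=R-(q-1)\frac{s^{d-1}-1}{R^{d-1}-s^{d-1}}
=R-\frac{\sum_{i=0}^{d-2}s^i}{\sum_{i=0}^{d-2}R^is^{d-2-i}}.
$$
Here we used $qs=R+q-1$ and $R-s=(q-1)(s-1)$. The condition $\lambda\le q-2$ is equivalent to $R\ge s^2$. Under this condition, the last denominator is at least $s^{d-2}\sum_{i=0}^{d-2}s^i$. Hence $M\ge R-s^{2-d}$. ∎

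**Proof of the inequality in Theorem 1.** Substitute $e=\varepsilon+s^{-d}U$ into (5) and use (4). This gives
$$
1-\frac{\alpha_G}{\alpha_K}=1-\big(qs-(q-1)s^{-d}\big)U=m-(q-1)\varepsilon.
$$
By Lemma 4(d), it suffices to prove
$$
m>(q-1)(1-s^{-d})\eta.\tag{8}
$$
Recall that $\eta>0$. If $\lambda>q-2$, then $s>q-1$, and (8) follows from Lemma 6(a).

Otherwise $1-2/q\le\lambda\le q-2$, which means that $R\ge q-1$ and $R\ge s^2$. Thus
$$
R-s^{2-d}\ge R(1-s^{-d})\ge(q-1)(1-s^{-d}).
$$
The first inequality is strict unless $\lambda=q-2$, and the second is strict unless $\lambda=1-2/q$. These two values differ, since $q\ge2+\lambda>2$. So (8) follows from Lemma 6(b). ∎

## 4. The partition function for $q$ types

Define
$$
\Phi_G(\lambda)=\frac1n\log Z_G(\lambda+2,\lambda),
$$
and define $\Phi_K$ in the same way, with $d+1$ in place of $n$. Both functions vanish at $\lambda=0$.

**Proposition 7.** *For every $\lambda>0$, we have $\Phi_G'(\lambda)<\Phi_K'(\lambda)$.*

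*Proof.* Use the notation of Section 3 with $q=\lambda+2$. Then $q-1=s$ and $R=s^2$.

Since $\mathbb E\,c(S)=q\,\mathbb E\,c(A)$, equation (4) and Lemma 4(e) give
$$
\Phi_G'(\lambda)=\frac{\mathbb E|S|}{n\lambda}+\frac{\mathbb E\,c(S)}{nq}\le\sum w_a(qs^a+b_a).\tag{9}
$$
Lemma 6(b) gives $m\ge s^2(1-s^{-d})\eta$. Substituting this in (5) yields
$$
\frac1s\ge\sum w_a(qs^a-1+\delta_a),
\qquad\text{where}\quad\delta_a=(1-s^{-d})\Big(1-\frac ad\Big)s^{a+1}.\tag{10}
$$
Differentiating $Z_K=1+q(s^{d+1}-1)$ along the line $q=\lambda+2$ gives
$$
\Phi_K'(\lambda)=\frac{\rho}{s},\qquad\text{where}\quad\rho=\frac{qs^d+b_d}{qs^d-1}.
$$
Since $\eta>0$, some $w_a$ with $a<d$ is positive. By (9) and (10), it therefore suffices to prove
$$
qs^a+b_a\le\rho\,(qs^a-1+\delta_a)\qquad(0\le a\le d),\tag{11}
$$
with strict inequality when $a<d$.

For $a=d$, equality holds in (11). Let $j=d-a\ge1$ and $\tau=\frac jd(s^d-1)$, so that $\delta_a=s^{1-j}\tau$. Expanding gives
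$$
\begin{aligned}
&(qs^d+b_d)(qs^a-1+\delta_a)-(qs^a+b_a)(qs^d-1)\\
&\qquad=qs^a\big[s\tau-(s^j-1)-(s^jb_a-b_d)\big]+\big[b_a-(1-\delta_a)b_d\big].
\end{aligned}
$$
By (1), we have $s^j-1\le\tau$ and
$$
s^jb_a-b_d=\int_1^s(s^jx^{d-j}-x^d)\,dx\le\frac jd\int_1^s(s^d-x^d)\,dx<(s-1)\tau.
$$
So the first bracket is positive.

For the second bracket, note that $\delta_a\ge s^{-j}(s^j-1)=1-s^{-j}$. Also $b_d\le s^jb_a$, by the integral formula for $b_a$. Hence $(1-\delta_a)b_d\le s^{-j}b_d\le b_a$, and the second bracket is nonnegative. This proves (11), strictly for $a<d$. ∎

**Proof of the inequality in Theorem 2.** Put
$$
\Delta(q,\lambda)=\frac1{d+1}\log Z_K(q,\lambda)-\frac1n\log Z_G(q,\lambda).
$$
For $\lambda\ge q-2$, we have
$$
\Delta(q,\lambda)=\int_0^{q-2}\big(\Phi_K'(x)-\Phi_G'(x)\big)\,dx
+\int_{q-2}^{\lambda}\frac{\alpha_K(q,x)-\alpha_G(q,x)}{x}\,dx.
$$
For $x>0$, the first integrand is positive by Proposition 7. The second is positive by Theorem 1, because $x\ge q-2\ge1-2/q$. The two intervals have total length $\lambda>0$, so $\Delta(q,\lambda)>0$. ∎

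## 5. Two types with unequal activities

Put $s=1+\lambda_1$ and $t=1+\lambda_2$, so that $s\ge t>1$. Let $A$ and $B$ be the sets of vertices of types 1 and 2. Their law is proportional to
$$
\lambda_1^{|A|}\lambda_2^{|B|}\,\mathbf 1\{A\cap N[B]=\varnothing\}.
$$
The pair $(A,B)$ satisfies (P) with $\lambda=\lambda_1$. We write $w_a,e,U,\varepsilon,\eta$ for its quantities from Section 2. The pair $(B,A)$ satisfies (P) with $\lambda=\lambda_2$ and has the same $e$. We write $U'$ and $\varepsilon'=e-t^{-d}U'$ for its quantities.

In this section, $m$ is the probability that $N[v]$ meets both $A$ and $B$. Lemma 4 gives
$$
L_G=\omega U+U',\qquad m\ge s(1-s^{-d})\eta>0,\qquad m\ge s\varepsilon,\qquad m\ge t\varepsilon'.\tag{12}
$$

**Lemma 8.** $\;t^d(\varepsilon-\varepsilon')\le\big(1-(t/s)^d\big)\eta$.

*Proof.* Condition on $v$ and on $S=A\cup B$. These determine whether $\mathcal E$ occurs. The components $C$ of $G[S]$ receive their types independently, and $C$ lies in $A$ with probability
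$$
\frac{\lambda_1^{|C|}}{\lambda_1^{|C|}+\lambda_2^{|C|}}\ge\frac12.
$$
So the conditional law of $A$ stochastically dominates that of $B$. The function $D\mapsto t^{|N(v)\setminus N[D]|}$ is nonincreasing in the set $D$. Hence
$$
U'=\mathbb E\big[t^{|N(v)\setminus N[A]|};\mathcal E\big]\le\mathbb E\big[t^{|N(v)\setminus N[B]|};\mathcal E\big]=\sum w_at^a.
$$
Using (1) with $x=t$, $y=s$ and $j=d-a$, we obtain
$$
\begin{aligned}
t^d(\varepsilon-\varepsilon')=U'-(t/s)^dU
&\le\sum w_as^{a-d}\big(s^{d-a}t^a-t^d\big)\\
&\le\sum w_as^{a-d}\Big(1-\frac ad\Big)(s^d-t^d)
=\big(1-(t/s)^d\big)\eta.
\end{aligned}
$$
This is the claim. ∎

**Proof of the inequality in Theorem 3.** Let $z=s^{d+1}+t^{d+1}-1$ be the partition function of $K$. Then $L_K=(\omega s^d+t^d)/z$.

By Lemma 4(a), the set $N[v]$ misses $B$ with probability $sU$ and misses $A$ with probability $tU'$. It misses both with probability $e$. Inclusion–exclusion gives
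$$
1=m+sU+tU'-e=m+ze-s^{d+1}\varepsilon-t^{d+1}\varepsilon'.
$$
Also,
$$
\frac{L_G}{L_K}=ze-z\,\frac{\omega s^d\varepsilon+t^d\varepsilon'}{\omega s^d+t^d}.
$$
Subtracting, we find
$$
1-\frac{L_G}{L_K}=m-(1-\gamma)\varepsilon-\gamma\varepsilon',
\qquad\text{where}\quad
\gamma=\frac{t^d\big(1-s^d(s-\omega t)\big)}{\omega s^d+t^d}.\tag{13}
$$
The hypotheses on $\omega$ say that $s-\omega t\ge0$ and $s/\omega\le s+t-1$. They imply
$$
\gamma<1\qquad\text{and}\qquad-\gamma\le t^d\Big(\frac s\omega-t\Big)\le t^d(s-1).
$$

If $\gamma\ge0$, then (12) gives
$$
(1-\gamma)\varepsilon+\gamma\varepsilon'\le m/t<m.
$$
If $\gamma<0$, then Lemma 4(d), Lemma 8 and (12) give
$$
\begin{aligned}
(1-\gamma)\varepsilon+\gamma\varepsilon'
&=\varepsilon+|\gamma|(\varepsilon-\varepsilon')\\
&\le(1-s^{-d})\eta+(s-1)\big(1-(t/s)^d\big)\eta\\
&<s(1-s^{-d})\eta\le m.
\end{aligned}
$$
The strict inequality uses $t>1$ and $\eta>0$. In both cases, (13) gives $L_G<L_K$. ∎

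## 6. Sharpness

All limits in this section are as $d\to\infty$, with the other parameters fixed.

**Theorems 1 and 2.** Let $s=1+\lambda$ and $R=1+q\lambda$. A vertex subset of $K_{d,d}$ either lies in one side or induces a connected graph. Hence
$$
Z_{K_{d,d}}=2R^d-1+q(s^d-1)^2,
\qquad
\alpha_{K_{d,d}}=q\lambda\,\frac{R^{d-1}+s^{d-1}(s^d-1)}{Z_{K_{d,d}}}.
$$
Suppose that $\lambda<q-2$, so that $R>s^2$. Then
$$
Z_{K_{d,d}}^{1/(2d)}\to\sqrt R>s=\lim Z_{K_{d+1}}^{1/(d+1)}.
$$
This completes the proof of Theorem 2.

If $\lambda<1-2/q$, then also $\lambda<q-2$. Therefore
$$
\alpha_{K_{d,d}}\to\frac{q\lambda}{2R},\qquad\alpha_{K_{d+1}}\to\frac\lambda s.
$$
The first limit is larger exactly when $qs>2R$, that is, when $\lambda<1-2/q$. This completes the proof of Theorem 1.

**Theorem 3.** Let $s=1+\lambda_1>t=1+\lambda_2$ and $\omega>s/t$. Put $R=s+t-1$. Each of $R$, $s$ and $t^2$ is less than $st$, so
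$$
\frac{\alpha^1_{K_{d,d}}}{\lambda_1}
=\frac{R^{d-1}+s^{d-1}(s^d-1)}{2R^d-1+(s^d-1)^2+(t^d-1)^2}
=\frac1s+o\big((t/s)^d\big).
$$
Thus $L_{K_{d,d}}\ge\omega/s-o\big((t/s)^d\big)$. On the other hand,
$$
L_{K_{d+1}}-\frac\omega s=\frac{(s-\omega t)t^d+\omega}{s(s^{d+1}+t^{d+1}-1)}
\sim-\frac{\omega t-s}{s^2}\Big(\frac ts\Big)^d.
$$
So $L_{K_{d,d}}>L_{K_{d+1}}$ for all large $d$. This completes the proof of Theorem 3. ∎

**Remark.** The thresholds in Theorems 1 and 2 are optimal for statements that hold for all $d$. We do not determine the optimal thresholds for a fixed $d$, or the optimal lower bound on $\omega$ in Theorem 3. The second assertion of [2, Conjecture 5.2], that $K_{d,d}$ is the maximiser for looped stars with at least five leaves, is not addressed here.
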